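\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\name[1]{\textsc{#1}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\Tor{\operatorname{Tor}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ann{\operatorname{Ann}}
\newcommand\rad{\operatorname{rad}}
\newcommand\perf[1]{#1_{\mathrm{perf}}}
\newcommand\Ltensor{\otimes^{\mathbf L}}
\newcommand\fa{\mathfrak a}
\newcommand\fb{\mathfrak b}
\newcommand\fn{\mathfrak n}
\newcommand\fp{\mathfrak p}
\newcommand\step[1]{\par\smallskip\noindent\emph{Step #1}.}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

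\title[Integral Descent of Flatness]{Integral Descent of Flatness over Non-Noetherian Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A\subset B$ be an integral extension of commutative rings and let $M$ be an $A$-module which becomes flat over $B$. Is $M$ flat? For Noetherian $A$, this question of \name{Raynaud} and \name{Gruson} is equivalent to the Direct Summand Theorem. We treat it for arbitrary rings of prime characteristic and finite Krull dimension, and show that $M$ always becomes flat over the perfect closure of $A$. Thus Frobenius is the only obstruction, and the answer is positive if $A$ is perfect or $F$-pure.

The proof rests on a quantitative descent theorem for finite extensions of a perfect ring, with a bound that depends only on the Krull dimension.

We deduce that descent of flat modules is effective along integral extensions of finite-dimensional perfect rings. We also show that the answer to the question is negative for some two-dimensional Krull domains and for some perfect domains of infinite dimension.
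\end{abstract}

\maketitle

\section{Introduction}

A ring homomorphism $A\to B$ is said to \emph{descend flatness} if an $A$-module $M$ is flat as soon as the $B$-module $M\otimes_AB$ is flat. Faithfully flat maps have this property, and so do all pure, that is, universally injective maps, by a theorem of \name{Olivier} \cite{Ol}. An injective finite map is seldom pure. It descends flatness all the same, as was shown by \name{Ferrand} \cite{Fe} and, over an arbitrary ring, by \name{Raynaud} and \name{Gruson} \cite[II.1.2.4]{RG}. One would like to pass from finite to integral extensions by a limit argument. This does not work, since a module which is not finitely presented may become flat over a union of rings without becoming flat over any one of them.

\name{Raynaud} and \name{Gruson} asked whether integral extensions of a Noetherian ring descend flatness. \name{Ohi} \cite{Oh} found that their question is equivalent to the Direct Summand Conjecture. It therefore has a positive answer, by the work of \name{Hochster} \cite{Ho} in equal characteristic and of \name{Andr\'e} \cite{An} in mixed characteristic; see also \cite{Bh}.

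Much of the commutative algebra of characteristic $p$ now takes place over perfect rings, and these are Noetherian only when they are finite products of fields. \name{Bhatt} and \name{Scholze} \cite{BS} proved that perfect rings have very good descent properties. Vector bundles descend along all $v$-covers, and complexes descend along $h$-covers under finiteness hypotheses. These theorems do not answer our question, even for the perfect closure of a variety. The first one is about finitely presented modules, and the second one needs the derived tensor product of $M$ and $B$, whereas we know only the ordinary one. In fact, flatness does not descend along $h$-covers of perfect rings (Remark~\ref{blowup}). To our knowledge, the case of integral extensions has remained open.

Our main result, Theorem~\ref{main}, settles it. Let $A$ be any ring of characteristic $p$ whose prime ideals have finite height. Then a module which becomes flat over some integral extension of $A$ is already flat over the perfect closure $\perf A$. No finiteness condition is imposed on the module, on the extension, or on the ideals of $A$. For perfect rings of finite dimension we show moreover that descent data on flat modules are effective (Theorem~\ref{effective}). Without perfectness, effectivity fails already for finite extensions of Artinian rings, by an example of \name{Venken} \cite{Ve}.

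The idea is to repair the limit argument by making the finite case quantitative. In Section 2 we consider linear maps which annihilate $\Tor_1$ after a finite extension of a perfect ring $A$. We prove that a composite of sufficiently many of them annihilates $\Tor_1$ over $A$, where the number of maps needed depends only on $\dim A$. The main theorem follows in Section 3, and effectivity in Section 4. Section 5 shows that neither perfectness nor finite dimension can be dropped. The last section contains the proof of a gluing statement used in Section 2.

\begin{remark}
Several ingredients are borrowed. The reduction of a finite extension to a closed covering, by splitting monic polynomials, is the classical device in the finite case. The flatness of radicals of principal ideals, and the bounds on flat dimension that follow from it, go back to \name{Aberbach} and \name{Hochster} \cite{AH}. Passing to a limit by means of a uniform index of nilpotence is modelled on the treatment of descendable maps in \cite{Ma} and \cite[\S11]{BS}. The new points are the underived gluing statement, Proposition~\ref{glue}, and its use with a stratification whose length is bounded by the Krull dimension.
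\end{remark}

\begin{remark}
It is easy to see that some hypothesis on $A$ is needed (Example~\ref{dimone}), and we claim no novelty for this. Our positive results are confined to characteristic $p$. In characteristic zero and in mixed characteristic we only give counterexamples to the most obvious analogues. We do not treat perfectoid rings of mixed characteristic.
\end{remark}

\section{Uniform Descent along Finite Maps}

All rings are commutative, $p$ is a prime number, and dimension means Krull dimension. The zero ring has dimension $-1$. Tensor products and $\Tor$ are taken over $A$ unless another ring is indicated.

\begin{definition}[Flattening Maps]\label{flattening}
Let $B$ be an $A$-algebra. We call an $A$-linear map $f\colon M\to M'$ \emph{$B$-flattening} if, for every injection $L\to L'$ of $B$-modules, the map $f\otimes 1_L$ annihilates the kernel of $M\otimes L\to M\otimes L'$. We will use the following properties.
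\begin{enumerate}
\item\label{f1} The map $f$ is $A$-flattening if and only if $\Tor_1(f,N)=0$ for every $A$-module $N$.
\item\label{f2} If $f\otimes 1_B$ factors through a flat $B$-module, then $f$ is $B$-flattening.
\item\label{f3} Let $C$ be a $B$-algebra. Then $f$ is $C$-flattening if and only if the $B$-linear map $f\otimes1_B$ is. This is the case if $f$ is $B$-flattening.
\item\label{f4} A map is flattening for a finite product of algebras if and only if it is flattening for each factor.
\item\label{f5} If $B$ is faithfully flat over $A$, then every $B$-flattening map is $A$-flattening.
\end{enumerate}
For \eqref{f1}, note that the kernel in the definition is the image of $\Tor_1(M,L'/L)$, and is isomorphic to it when $L'$ is free. Properties \eqref{f2}--\eqref{f4} are immediate. For \eqref{f5}, apply the definition to $L\otimes B\to L'\otimes B$ and use that $M'\otimes L$ embeds in $M'\otimes L\otimes B$.
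\end{definition}

\subsection{Perfect Rings}\label{perfect}
An $\mathbb F_p$-algebra is \emph{perfect} if its Frobenius map is bijective. The \emph{perfect closure} $\perf A$ of an $\mathbb F_p$-algebra $A$ is the direct limit of $A$ along Frobenius. It is integral over $A$ and has the same spectrum.

Let $A$ be perfect. An ideal is radical if and only if it is stable under taking $p$-th roots. As this operation is additive, a sum of radical ideals is radical. For $c\in A$, the ideal
\[
I=\rad(cA)=\bigcup_n c^{1/p^n}A
\]
satisfies $I^2=I$. It is the direct limit of a sequence of copies of $A$, in which the $n$-th transition map is multiplication by $c^{(p-1)/p^{n+1}}$. Indeed, this limit clearly maps onto $I$. If $ac^{1/p^n}=0$, then $ac^{1/p^{n+1}}=0$ because $A$ is reduced, so the map is also injective. Hence $I$ is flat. The same description holds in any perfect $A$-algebra $B$, so that $I\otimes B\to B$ is injective.

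Since $I^2=I$, we also have the following rule.
\begin{equation}\label{almost}
\text{If $g$ is a linear map and $ag=0$ for all $a\in I$, then $1_I\otimes g=0$.}
\end{equation}

We need the non-Noetherian form of a theorem of \name{Kronecker}. It is due to \name{Heitmann} \cite{He}, and a short proof was given by \name{Coquand} \cite{Co}.

\begin{theorem}[Kronecker--Heitmann]\label{kronecker}
In a ring of dimension at most $d$, every finitely generated ideal has the same radical as an ideal generated by $d+1$ elements.
\end{theorem}

The next statement allows us to remove one hypersurface at a time. The number of maps in it does not depend on $s$.

\begin{proposition}[Gluing]\label{glue}
Let $\fa_1,\dots,\fa_s$ be radical ideals of a perfect ring $A$, and put $B=\prod_kA/\fa_k$. Let $c\in\sum_k\Ann(\fa_k)$ and $I=\rad(cA)$. Consider linear maps
\[
M_0\xrightarrow{f_1}M_1\xrightarrow{f_2}M_2\xrightarrow{f_3}M_3\xrightarrow{f_4}M_4\xrightarrow{f_5}M_5 .
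\]
If $f_1,f_4$ are $A/I$-flattening and $f_2,f_3,f_5$ are $B$-flattening, then their composite is $A$-flattening.
\end{proposition}

The proof is postponed to Section~\ref{gluing}. We now bring an arbitrary finite extension into a form to which it applies. By a \emph{closed covering} of a ring $A$ we mean a finite family of ideals $\fa_k$, each of them the radical of a finitely generated ideal, such that every prime of $A$ contains some $\fa_k$.

\begin{lemma}\label{split}
Let $A$ be perfect. Let $B$ be a finite and finitely presented $A$-algebra such that $\Spec B\to\Spec A$ is surjective. Then there exist a perfect, integral and faithfully flat $A$-algebra $A'$, a closed covering $(\fa_k)$ of $A'$, and $A$-algebra maps $B\to A'/\fa_k$.
\end{lemma}

\begin{proof}
Write $B=A[T_1,\dots,T_n]/(g_1,\dots,g_r)$, and choose for each $i$ a monic polynomial $P_i$ of positive degree with $P_i(T_i)=0$ in $B$. Adjoining roots one at a time, we obtain a faithfully flat $A$-algebra $A_1$, free of finite rank, over which every $P_i$ is a product of monic linear factors. Fix these factorizations and let $A'$ be the perfect closure of $A_1$. Each term of the direct system defining $A'$ is $A_1$, with its $A$-module structure twisted by an automorphism of $A$, and so is free. Therefore $A'$ is flat over $A$. It is also integral over $A$, and its spectrum maps onto $\Spec A$.

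Let $\alpha=(\alpha_1,\dots,\alpha_n)$ run over the finitely many tuples in which $\alpha_i$ is one of the chosen roots of $P_i$. Let $\fa_\alpha$ be the radical of $(g_1(\alpha),\dots,g_r(\alpha))A'$. Evaluation at $\alpha$ gives a map $B\to A'/\fa_\alpha$. If $\fp$ is a prime of $A'$, then the $g_j$ have a common zero in an algebraic closure of its residue field, by the surjectivity assumption. The coordinates of this zero are roots of the $P_i$, so it is the image of some $\alpha$. Hence $\fa_\alpha\subset\fp$.
\end{proof}

\begin{lemma}[Stratification Lemma]\label{strata}
Let $(\fa_k)$ be a closed covering of a perfect ring $A$ of dimension at most $d$, and put $m=(d+1)^2$. There exist $c_1,\dots,c_m\in A$ such that the ideals $I_j=\rad(c_1,\dots,c_j)$, with $I_0=0$, satisfy $I_m=A$ and
\[
c_{j+1}\in\sum_k(I_j:\fa_k)\qquad\text{for }0\le j<m.
\]
\end{lemma}

\begin{proof}
For a radical ideal $I$, put $\tau(I)=\sum_k(I:\fa_k)$. Each summand is radical, so $\tau(I)$ is radical by \ref{perfect}. It contains $I$ and increases with $I$. Choose finitely generated ideals $\fb_k$ with radical $\fa_k$. As $I$ is radical, $(I:\fa_k)=(I:\fb_k)$. Consequently $\tau$ commutes with directed unions of radical ideals.

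\step1 Let $\fp$ be a prime which is minimal over $I$. It contains some $\fb_k$. The ring $(A/I)_\fp$ is a field, in which $\fb_k$ becomes zero. Since $\fb_k$ is finitely generated, some element outside $\fp$ multiplies it into $I$. Thus $\tau(I)\not\subset\fp$. It follows that $\dim A/\tau(I)<\dim A/I$ whenever $I\ne A$, and therefore $\tau^{d+1}(0)=A$.

\step2 We choose finitely generated ideals $J_i\subset\tau^i(0)$ by descending induction, starting from $J_{d+1}=A$. The ideal $\tau^{i+1}(0)$ is the directed union of the $\tau(\rad J)$, where $J$ runs over the finitely generated ideals in $\tau^i(0)$. So we can choose $J_i$ such that $J_{i+1}\subset\tau(\rad J_i)$. Then also
\[
\rad J_{i+1}\subset\tau(\rad J_i)\qquad\text{for }0\le i\le d,
\]
and $J_0=0$. By Theorem~\ref{kronecker}, each $\rad J_i$ is the radical of an ideal with $d+1$ generators. List these generators for $i=1,\dots,d+1$, in this order. The resulting $m$ elements generate the unit ideal, and they satisfy the required conditions because $\tau$ is increasing.
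\end{proof}

\begin{theorem}[Uniform Descent]\label{uniform}
Let $A$ be a perfect ring of dimension at most $d$. Let $B$ be a finite and finitely presented $A$-algebra such that $\Spec B\to\Spec A$ is surjective. Then every composite of
\[
\nu(d)=3\bigl(2^{(d+1)^2}-1\bigr)
\]
$B$-flattening maps is $A$-flattening.
\end{theorem}

\begin{proof}
Take $A'$ as in Lemma~\ref{split}. It is integral over $A$, so its dimension is at most $d$. By properties \eqref{f3} and \eqref{f5} of \ref{flattening}, we may replace $A$ by $A'$. We may thus assume that $A$ has a closed covering $(\fa_k)$ and that the given maps are $A/\fa_k$-flattening for all $k$.

Let $c_j$ and $I_j$ be as in Lemma~\ref{strata}, and put $\nu_j=3(2^{m-j}-1)$. We show by descending induction on $j$ that the composite of any $\nu_j$ consecutive maps in our sequence is $A/I_j$-flattening. For $j=m$ the ring is zero and there is nothing to prove.

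Let $j<m$. In the perfect ring $A/I_j$, the ideals $(\fa_k+I_j)/I_j$ are radical, and the image of $c_{j+1}$ lies in the sum of their annihilators. The radical of the ideal generated by this image is $I_{j+1}/I_j$. Each given map is flattening for $\prod_kA/(\fa_k+I_j)$. Since $\nu_j=2\nu_{j+1}+3$, we can divide $\nu_j$ consecutive maps into five blocks, of lengths
\[
\nu_{j+1},\quad 1,\quad 1,\quad \nu_{j+1},\quad 1.
\]
The composites of the first and fourth blocks are $A/I_{j+1}$-flattening by induction. Tensoring with $A/I_j$ and applying Proposition~\ref{glue} completes the induction. The case $j=0$ is the theorem.
\end{proof}

\section{Integral Descent}

\begin{theorem}[Integral Descent]\label{main}
Let $A$ be an $\mathbb F_p$-algebra in which every prime ideal has finite height. Let $B$ be an integral $A$-algebra such that $\Spec B\to\Spec A$ is surjective. If $M$ is an $A$-module and $M\otimes B$ is flat over $B$, then $M\otimes\perf A$ is flat over $\perf A$.
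\end{theorem}

\begin{proof}
The hypotheses on $B$ and $M$ are preserved by base change, and flatness can be tested at prime ideals. So we may assume that $A$ is a perfect local ring of some finite dimension $d$, and we must show that $M$ is flat.

\step1 Write $M$ as a direct limit of finitely presented modules $M_\lambda$. Write $B$ as a direct limit of finite and finitely presented $A$-algebras $B_\mu$; these are obtained by taking finitely many elements of $B$ and finitely many relations between them, including a monic equation for each. The map $\Spec B_\mu\to\Spec A$ is surjective, since $\Spec B\to\Spec A$ factors through it.

We claim that for each $\lambda$ there are $\lambda'\ge\lambda$ and $\mu$ such that $M_\lambda\to M_{\lambda'}$ is $B_\mu$-flattening. A map from a finitely presented module to a flat module factors through a free module of finite rank \cite{La}. Hence the canonical map factors as
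\[
M_\lambda\otimes B\xrightarrow{\ u\ }B^r\xrightarrow{\ v\ }M\otimes B .
\]
The map $v$ lifts to a map $v'\colon B^r\to M_{\lambda'}\otimes B$ for some $\lambda'$. After increasing $\lambda'$, the composite $v'u$ is the transition map. As $M_\lambda$ and $M_{\lambda'}$ are finitely presented, the maps $u$ and $v'$, together with this identity, are defined over some $B_\mu$. The claim follows from property \eqref{f2} of \ref{flattening}.

\step2 Fix $\lambda_0$ and apply the claim $\nu=\nu(d)$ times. We obtain indices $\lambda_0\le\lambda_1\le\dots\le\lambda_\nu$ and, since $\nu$ was fixed beforehand, a single $\mu$ such that all the maps $M_{\lambda_i}\to M_{\lambda_{i+1}}$ are $B_\mu$-flattening. By Theorem~\ref{uniform}, the map
\[
\Tor_1(M_{\lambda_0},N)\to\Tor_1(M_{\lambda_\nu},N)
\]
is zero for every $N$. As $\Tor$ commutes with direct limits, $\Tor_1(M,N)=0$.
\end{proof}

Recall that an $\mathbb F_p$-algebra is \emph{$F$-pure} if its Frobenius map is pure.

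\begin{corollary}\label{fpure}
Let $A$ be a reduced $\mathbb F_p$-algebra in which every prime ideal has finite height. Then all integral extensions $A\subset B$ descend flatness if and only if the extension $A\subset\perf A$ does. This is the case if $A$ is $F$-pure, and in particular if $A$ is perfect.
\end{corollary}

\begin{proof}
An injective integral map is surjective on spectra, so the equivalence follows from Theorem~\ref{main}. If $A$ is $F$-pure, then $A\to\perf A$ is a direct limit of pure maps. It is therefore pure, and descends flatness by \cite{Ol}.
\end{proof}

For instance, a module over a perfect domain $A$ of finite dimension is flat if and only if it becomes flat over the absolute integral closure $A^+$.

\begin{remark}\label{blowup}
Integral extensions cannot be replaced by $h$-covers. Let $A$ be the perfect closure of $\mathbb F_p[x,y]$, and let $B$ be the perfect closure of $\mathbb F_p[x,y/x]\times\mathbb F_p[x/y,y]$, the product of the two charts of the blowing up of the origin. The local cohomology module $M=H^2_{(x,y)}(A)$ is a non-zero torsion module. Its formation commutes with base change, and $(x,y)$ becomes principal on each chart. Hence $M\otimes B=0$.
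\end{remark}

\section{Effective Descent}

In this section, $A\subset B$ is an integral extension of perfect rings and $A$ has finite dimension $d$. We put $m=(d+1)^2$ and write $D(A)$ for the unbounded derived category. We will use that any two perfect algebras over a perfect ring are $\Tor$-independent \cite[Lemma 3.16]{BS}.

\begin{lemma}\label{flatdim}
The $A$-module $B$ has flat dimension at most $d+1$.
\end{lemma}

\begin{proof}
The ring $B$ is a direct limit of perfect closures of finite and finitely presented $A$-algebras. Each of these has the form $A'/\rad\fb$, where $A'$ is the perfect closure of a finite free $A$-algebra and $\fb$ is finitely generated. As in Lemma~\ref{split}, the ring $A'$ is flat over $A$ and has dimension at most $d$. By Theorem~\ref{kronecker}, we reach $A'/\rad\fb$ from $A'$ by dividing $d+1$ times by the radical of a principal ideal. By \ref{perfect}, each quotient has flat dimension at most one over the preceding ring.
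\end{proof}

\begin{lemma}\label{null}
Let $B_0$ be a finite and finitely presented $A$-algebra such that $\Spec B_0\to\Spec A$ is surjective. Let $g_1,\dots,g_m$ be composable morphisms in $D(A)$ which become zero in $D(B_0)$. Then their composite induces zero on cohomology.
\end{lemma}

\begin{proof}
By Lemma~\ref{split} and faithful flatness, we may assume that $A$ has a closed covering $(\fa_k)$ and that the $g_i$ become zero over each $A/\fa_k$. Take $c_j$ and $I_j$ from Lemma~\ref{strata}. We show by descending induction that the composite of the first $m-j$ morphisms is zero on the cohomology of $-\Ltensor A/I_j$. This is trivial for $j=m$.

For $j<m$, put $\bar A=A/I_j$, $I=I_{j+1}/I_j$ and $\bar B=\prod_kA/(\fa_k+I_j)$. Any $a\in I$ is a sum of elements $a_k\in\bar A$ with $a_k\fa_k=0$. So $(b_k)\mapsto\sum a_kb_k$ is a linear map $\bar B\to\bar A$ sending $1$ to $a$. Hence, for $K\in D(\bar A)$, multiplication by $a$ on $K$ factors naturally through $K\Ltensor_{\bar A}\bar B$. It follows that $I$ annihilates the map on cohomology induced by $g_i\Ltensor\bar A$. Since $I$ is flat over $\bar A$, there is a natural exact sequence
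\[
I\otimes_{\bar A}H^n(K)\to H^n(K)\to H^n(K\Ltensor_{\bar A}\bar A/I).
\]
The composite of the first $m-j-1$ morphisms is zero on the right-hand term, by induction. The next morphism is zero on the left-hand term, by \eqref{almost}.
\end{proof}

\begin{lemma}\label{connective}
Let $K\in D(A)$. If $H^n(K\Ltensor B)=0$ for all $n>0$, then $H^n(K)=0$ for all $n>0$.
\end{lemma}

\begin{proof}
Put $C=B/A$. The connecting map $H^{n-1}(C\Ltensor K)\to H^n(K)$ is surjective for $n>0$. The complex $C\Ltensor K$ satisfies the same hypothesis as $K$. So, for $n\ge m$, the iterated connecting map
\[
\delta\colon H^{n-m}(C\Ltensor\cdots\Ltensor C\Ltensor K)\to H^n(K),
\]
with $m$ factors $C$, is surjective.

Write $B=\varinjlim B_\mu$ as in the proof of Theorem~\ref{main}. Each $A\to B_\mu$ is injective, and $\delta$ is the direct limit of the analogous maps $\delta_\mu$ for $C_\mu=B_\mu/A$. The morphism $C_\mu[-1]\to A$ becomes zero in $D(B_\mu)$, because multiplication gives a retraction of $B_\mu\to B_\mu\Ltensor B_\mu$. By Lemma~\ref{null}, all $\delta_\mu$ vanish. Hence $H^n(K)=0$ for $n\ge m$.

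Suppose that $H^n(K)\ne0$ for some $n>0$, and take $n$ maximal. Then $H^n(K)\otimes B=H^n(K\Ltensor B)=0$. By Theorem~\ref{main}, the module $H^n(K)$ is flat. So it embeds in $H^n(K)\otimes B=0$, a contradiction.
\end{proof}

\begin{theorem}[Effective Descent]\label{effective}
Let $A\subset B$ be an integral extension of perfect rings of finite dimension. Then $M\mapsto M\otimes B$ is an equivalence from the category of flat $A$-modules to the category of flat $B$-modules with a descent datum relative to $A$.
\end{theorem}

\begin{proof}
Let $N$ be a flat $B$-module with a descent datum and let $N^\bullet$ be its Amitsur complex. Its term $N^n$ is a base change of $N$ to the perfect ring $B^{\otimes(n+1)}$, and so is flat over that ring. By $\Tor$-independence, $\Tor_i(N^n,B)=0$ for $i>0$. Since $B$ has finite flat dimension (Lemma~\ref{flatdim}), the termwise tensor product $N^\bullet\otimes B$ computes $N^\bullet\Ltensor B$.

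After base change to $B$, the map $A\to B$ acquires a retraction. Hence, as for any ring map, $N^\bullet\otimes B$ has cohomology only in degree zero, where it is $N$. Put $M=H^0(N^\bullet)$. By Lemma~\ref{connective}, the inclusion $M\to N^\bullet$ is a quasi-isomorphism. Therefore the canonical map $M\otimes B\to N$, which respects the descent data, is an isomorphism. By Theorem~\ref{main}, $M$ is flat.

Conversely, start with a flat $A$-module $M$ and take $N=M\otimes B$. The cone $K$ of $M\to N^\bullet$ satisfies $K\Ltensor B=0$. Applying Lemma~\ref{connective} to all shifts of $K$ gives $K=0$. Thus $N\mapsto H^0(N^\bullet)$ is a quasi-inverse.
\end{proof}

\section{Counterexamples}

A non-zero module $M$ with $M\otimes B=0$ cannot be flat if $A\subset B$. The following lemma produces such modules.

\begin{lemma}\label{telescope}
Let $S\subset A\subset B$ be rings and let $\fn$ be a proper ideal of $S$. Let $z_1,z_2,\ldots\in A\cap\fn B$, and suppose that $A$ has an $S$-basis containing all the products $z_1\cdots z_n$. Let $P$ be the direct limit of
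\[
A\xrightarrow{z_1}A\xrightarrow{z_2}A\xrightarrow{z_3}\cdots .
\]
Then $M=P/\fn P$ is non-zero and $M\otimes B=0$. In particular, $A\to B$ does not descend flatness.
\end{lemma}

\begin{proof}
No product $z_1\cdots z_n$ lies in $\fn A$, so the element $1$ of the first term has non-zero image in $M$. On $B/\fn B$, every transition map is zero.
\end{proof}

\begin{example}[Dimension One]\label{dimone}
Let $k$ be a field with a sequence of linearly disjoint, non-trivial finite extensions $k(\alpha_i)$; any prime field will do. Let $K$ be their compositum. Put $S=k[x]_{(x)}$, $\fn=(x)$ and $z_i=\alpha_ix$. Then $A=S[z_1,z_2,\dots]$ is free over $S$ on the monomials $\prod z_i^{e_i}$ with $e_i<[k(\alpha_i):k]$. So $A$ is a one-dimensional local domain, and flatness does not descend from its normalization, the discrete valuation ring $K[x]_{(x)}$.
\end{example}

If $A$ is an integrally closed domain containing $\mathbb Q$, then all its integral extensions are pure, by the usual trace argument. In the other characteristics, being integrally closed does not suffice.

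\begin{theorem}\label{krull}
For every prime $p$, both in characteristic $p$ and in mixed characteristic $(0,p)$, there exist a two-dimensional integrally closed domain $A$, an integral extension domain $B$, and a torsion-free $A$-module $N$ of rank one, such that $N\otimes B$ is flat over $B$ and $N$ is not flat. In characteristic $p$, one can take $A$ to be a Krull domain and $B$ a regular Noetherian ring with $B^p\subset A$.
\end{theorem}

\begin{proof}
Let $a_1,b_1,a_2,b_2,\dots$ be indeterminates and let $k$ be the field they generate over $\mathbb F_p$. In characteristic $p$, put $V=k[x]_{(x)}$. In mixed characteristic, put $V=\mathbb Z[a_1,b_1,\dots]_{(p)}[x]$ with $x^p=p$. In both cases $V$ is a discrete valuation ring with uniformizer $x$ and residue field $k$. Let $S=V[y]$ and $\fn=(x,y)$, and define
\[
A_n=S[z_1,\dots,z_n]/(z_i^p-a_ix^p-b_iy^p\mid i\le n),\qquad A=\bigcup_nA_n.
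\]
The ring $A$ is integral over $S$, and is free on the monomials $\prod z_i^{e_i}$ with $e_i<p$.

\step1 We show that $A_n$ is a normal domain. The fibre of $A_n$ at the prime $xS$ is the field $k(y)(b_1^{1/p},\dots,b_n^{1/p})$. So the localization of $A_n$ at this prime of $S$ is a discrete valuation ring. It contains $A_n$, which is therefore a domain.

Next, $A_n[1/x]$ is regular. In characteristic $p$, this follows from the Jacobian criterion, since the derivations $\partial/\partial a_j$ take the defining equations to $-x^p$ times the identity matrix. In mixed characteristic, the $a_ix^p+b_iy^p$ are separable and pairwise coprime polynomials in $y$ over the field $V[1/x]$ of characteristic zero, so the equations define a smooth curve. Finally, $A_n$ is Cohen--Macaulay, being finite free over $S$. By \name{Serre}'s criterion it is normal. Hence $A$ is an integrally closed domain of dimension two.

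\step2 We choose $B$ such that all $z_i$ lie in $\fn B$. Let $\alpha_i$ and $\beta_i$ be $p$-th roots of $a_i$ and $b_i$. In characteristic $p$, we have $z_i=\alpha_ix+\beta_iy$, and we take $B=k^{1/p}[x]_{(x)}[y]$. This is a regular ring with $B^p\subset S$. Moreover, $A$ is the intersection of $B$ with the fraction field of $A$, and so is a Krull domain. In mixed characteristic, take $B=A^+$. The element $w_i=z_i-\alpha_ix-\beta_iy$ satisfies $w_i^p\in pB=x^pB$. Therefore $w_i\in xB$.

\step3 Let $P$ be as in Lemma~\ref{telescope}, and put $N=\fn P$. This is a torsion-free $A$-module of rank one. As $P$ is flat over $S$, we have $N=\fn\otimes_SP$ and
\[
\Tor_1^S(N,k)=\Tor_1^S(\fn,k)\otimes_SP\cong P/\fn P\ne0.
\]
So $N$ is not flat over $S$, and hence not over $A$. The $B$-module $Q=P\otimes B$ is flat and satisfies $\fn Q=Q$. Thus $\Tor_1^S(k,Q)=\Tor_1^S(k,B)\otimes_BQ=0$. It follows that $N\otimes B=\fn\otimes_SQ\cong Q$ is flat.
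\end{proof}

One often regards seminormal $\mathbb Q$-algebras as the counterpart of perfect rings in characteristic zero. The analogy does not extend to Theorem~\ref{main}.

\begin{example}[Seminormal Rings]
Let $\ell_i$ be the $i$-th prime number. Let $K$ be the field generated over $\mathbb Q$ by all $\sqrt{\ell_j}$, and $K_i$ the subfield generated by those with $j\ne i$. Put $S=\mathbb Q[x,y]$, $B=K[x,y]$ and $z_i=\sqrt{\ell_i}\,(y-ix)$. The ring $A=S[z_1,z_2,\dots]$ is free over $S$ on the squarefree monomials in the $z_i$. By Lemma~\ref{telescope} with $\fn=(x,y)$, the extension $A\subset B$ does not descend flatness.

Expanding in the products of the $\sqrt{\ell_j}$, we see that $A$ consists of the $g\in B$ with $g(x,ix)\in K_i[x]$ for all $i$. If $g$ lies in the fraction field and $g^2,g^3\in A$, then $g\in B$, and each $g(x,ix)$ lies in $K_i(x)\cap K[x]=K_i[x]$. So $A$ is a seminormal domain of dimension two.
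\end{example}

\begin{example}[Perfect Rings of Infinite Dimension]
Let $R$ be the perfect ring of all $g\in\mathbb F_p[t^{1/p^\infty}]$ with $g(0)=g(1)$. It contains $u=t^2-t$ and $v=tu$. Since $t\notin R$, we have $v\notin uR$. Let $A$ be the tensor product over $\mathbb F_p$ of countably many copies of $R$, with corresponding elements $u_i,v_i$. It is a perfect domain, and $B=\mathbb F_p[t_1^{1/p^\infty},t_2^{1/p^\infty},\dots]$ is an integral extension of it. Let $M$ be the direct limit of
\[
A\xrightarrow{v_1}A/(u_1)\xrightarrow{v_2}A/(u_1,u_2)\xrightarrow{v_3}\cdots .
\]
The element $v_1\cdots v_n$ of $A/(u_1,\dots,u_n)$ is a tensor product of non-zero vectors, so $M\ne0$. On the other hand $v_i\in u_iB$, so $M\otimes B=0$. Thus the hypothesis on heights in Theorem~\ref{main} cannot be omitted.
\end{example}

\section{Gluing along a Hypersurface}\label{gluing}

It remains to prove Proposition~\ref{glue}. We keep its notation. Thus $A$ is perfect, $B=\prod_kA/\fa_k$ is a perfect $A$-algebra, and $I=\rad(cA)$ is a flat ideal. The ideal $\sum_k\Ann(\fa_k)$ is radical, so it contains $I$. Given $a\in I$, write $a=\sum_ka_k$ with $a_k\fa_k=0$. We obtain an $A$-linear map
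\[
\varphi_a\colon B\to A,\qquad (b_k)\mapsto\sum_ka_kb_k,
\]
with $\varphi_a(1)=a$.

\begin{lemma}\label{three}
Let $N$ be an $A$-module and let $f\colon M\to M'$ be a $B$-flattening map.
\begin{enumerate}
\item\label{t1} The map $I\otimes N\to I\otimes N\otimes B$ is injective.
\item\label{t2} We have $\Tor_1(f,I\otimes N)=0$.
\item\label{t3} We have $\Tor_1(f,A/I)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The maps $\varphi_a$ show that the kernel $Z$ of $N\to N\otimes B$ is annihilated by $I$. So $I\otimes Z=0$ by \eqref{almost}. Since $I$ is flat, this proves the first assertion.

Let $L\to L'$ be an injection of $A$-modules. Multiplication by $a\in I$ on $L$ factors as
\[
L\to\Hom_A(B,L)\to L,
\]
where the first map sends $l$ to $b\mapsto\varphi_a(b)l$ and the second is evaluation at $1$. Both maps are natural in $L$. If $z$ lies in the kernel of $M\otimes L\to M\otimes L'$, then its image in $M\otimes\Hom_A(B,L)$ becomes zero in $M\otimes\Hom_A(B,L')$. Now $\Hom_A(B,L)\to\Hom_A(B,L')$ is an injection of $B$-modules, so $f$ annihilates this image. Hence $a\,(f\otimes1)(z)=0$. Taking $L'$ free with $L'/L=N$, we find that $I$ annihilates the map $\Tor_1(f,N)$. By flatness of $I$ and \eqref{almost},
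\[
\Tor_1(f,I\otimes N)=1_I\otimes\Tor_1(f,N)=0 .
\]

Finally, let $z$ lie in $\Tor_1(M,A/I)$, the kernel of $M\otimes I\to M$. Its image in $M\otimes I\otimes B$ becomes zero in $M\otimes B$. By \ref{perfect}, the map $I\otimes B\to B$ is an injection of $B$-modules. Hence $(f\otimes1)(z)$ becomes zero in $M'\otimes I\otimes B$. By the first assertion, applied to $M'$, it is zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{glue}]
Let $N$ be an $A$-module and let $z\in\Tor_1(M_0,N)$. We must show that $z$ becomes zero in $\Tor_1(M_5,N)$. We write $f_i$ also for the maps induced by $f_i$.

\step1 We first deal with the image $\bar z$ of $z$ in $\Tor_1(M_0,N/IN)$. Choose an exact sequence $0\to L\to F\to N/IN\to0$ with $F$ a free $A/I$-module. For each $i$ we have an exact sequence
\[
\Tor_1(M_i,F)\to\Tor_1(M_i,N/IN)\to M_i\otimes L\to M_i\otimes F .
\]
As $f_1$ is $A/I$-flattening, $f_1\bar z$ has image zero in $M_1\otimes L$. So it comes from $\Tor_1(M_1,F)$. The latter is a direct sum of copies of $\Tor_1(M_1,A/I)$, and $f_2$ annihilates it by Lemma~\ref{three}\eqref{t3}. Hence $f_2f_1\bar z=0$, and $f_2f_1z$ is the image of some $w\in\Tor_1(M_2,IN)$.

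\step2 Consider the exact sequence
\[
0\to K\to I\otimes N\to IN\to0,
\]
in which $K=\Tor_1(A/I,N)$ is annihilated by $I$. The connecting map sends $w$ to an element $\partial w\in M_2\otimes K$ which becomes zero in $M_2\otimes I\otimes N$.

By Lemma~\ref{three}\eqref{t1}, we may regard $K$ as an $A$-submodule of the $B$-module $E=I\otimes N\otimes B$. Let $K'$ be the $B$-submodule that it generates. Then $K\subset K'$ is an injection of $A/I$-modules, and $K'\subset E$ is an injection of $B$-modules.

The image of $\partial w$ in $M_2\otimes K'$ becomes zero in $M_2\otimes E$. Since $f_3$ is $B$-flattening, $f_3\partial w$ becomes zero in $M_3\otimes K'$. Since $f_4$ is $A/I$-flattening, $f_4f_3\partial w$ is zero in $M_4\otimes K$.

\step3 It follows that $f_4f_3w$ comes from $\Tor_1(M_4,I\otimes N)$. By Lemma~\ref{three}\eqref{t2}, we have $f_5f_4f_3w=0$. Therefore $f_5f_4f_3f_2f_1z=0$.
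\end{proof}

\end{document}
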